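\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\QZ}{{\rm QZ}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\du}{{\rm d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}

\title{Locally Compact Groups with a Transitive\\ Group of Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-discrete $\sigma$-compact locally compact group is abelian if its automorphism group is
transitive on the non-identity elements. This completes, for $\sigma$-compact groups, Stroppel's classification
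of non-discrete homogeneous locally compact groups. The second countable ones are the additive groups $\R^n$, $\Q_p^n$,
$\F_p[[t]]$ and $\F_p((t))$. We also obtain a structure theorem when transitivity holds only near the identity, and a
criterion, in terms of automorphisms, for a group to be a $p$-adic Lie group with nilpotent Lie algebra. In the opposite
direction, we construct a non-discrete second countable topologically simple locally compact group with only five orbits of automorphisms.
\end{abstract}

\noindent Primary: 22D45, 22D05. Secondary: 20E18, 22E20, 20B22.

\section{Introduction}

For a locally compact (Hausdorff) group $G$, let $\Aut(G)$ be the group of its bicontinuous automorphisms and let $e$ be its
identity element. By an {\it orbit} we mean an orbit of $\Aut(G)$ in $G$. The group $G$ is called {\it homogeneous} if
$G\setminus\{e\}$ is a single orbit. The basic examples are the additive groups of finite dimensional vector spaces over locally
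compact fields. Homogeneous groups also occur as the regular normal subgroups of doubly transitive groups.

A finite homogeneous group is elementary abelian. Nothing similar holds for infinite discrete groups. By Higman, Neumann and Neumann
\cite{HNN}, every countable torsion-free group embeds in a countable group with two conjugacy classes, and by Osin \cite{O} the
larger group can be taken to be finitely generated. Thus a classification can be expected only for non-discrete groups.

The classification was taken up by Stroppel \cite{St1}; see \cite{St2} for the extension to groups with three orbits. He proved that
the connected homogeneous locally compact groups are the groups $\R^n$, that the compact ones are the powers of cyclic groups of prime
order, and he determined all the abelian ones. The identity component is characteristic, so a homogeneous group is either
connected or totally disconnected. For totally disconnected non-compact groups, commutativity is a hypothesis in \cite{St1}.
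This leaves the following question, which to the best of our knowledge has remained open even for second countable groups:
{\it is every non-discrete homogeneous locally compact group abelian?} The usual arguments produce a proper characteristic subgroup
from Lie theory or from a finite quotient, and neither is available for a group which might be simple. Inner automorphisms alone
cannot be transitive in the second countable case, by Wesolek's theorem \cite{We} that a nontrivial locally compact second
countable group has no comeagre conjugacy class.

We answer the question affirmatively for all $\sigma$-compact groups, and list the groups which occur (see Theorem \ref{main}).
In particular, among non-discrete non-compact second countable locally compact groups, homogeneity alone characterises
the additive groups of finite dimensional vector spaces over local fields (see Corollary \ref{fields}). There is a corresponding
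statement about doubly transitive groups (see Corollary \ref{2tr}). For totally disconnected second countable groups, we
obtain a structure theorem under the weaker assumption that some punctured neighbourhood of $e$ lies in one orbit (see Theorem \ref{local}).
We do not decide the question for groups which are not $\sigma$-compact (see Remark \ref{big}).

One step may be of independent interest. A $p$-adic Lie group with a contractive automorphism is nilpotent (Wang \cite{Wa}), and
a torsion-free totally disconnected locally compact group with a contractive automorphism is a finite product of such groups (Gl\"ockner and
Willis \cite{GW}). We prove a result of this kind in which the automorphism is allowed to depend on the element. If $G$ is second countable and
each element of a compact open pro-$p$ subgroup is sent to one of its $p^k$-th powers, $k\geq 1$, by some automorphism, then
$G$ is a $p$-adic Lie group with nilpotent Lie algebra (see Theorem \ref{padic}). The proof estimates how the $p$-th power map
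distorts Haar measure. It rests on the characterisation of analytic groups due to Lazard \cite{La} and Lubotzky and Mann \cite{LM}.
The theme that an abundance of powers restricts the structure of a group appears in Hrushovski, Kropholler, Lubotzky and Shalev \cite{HKLS}.

Finally, we show that transitivity cannot be relaxed to finiteness of the number of orbits. It is well known that the real Heisenberg group,
which is not abelian, has three orbits. Adapting the construction of \cite{HNN}, we obtain a non-discrete second
countable locally compact group which has five orbits and is topologically simple (see Theorem \ref{five}).

\section{Structure of groups with few orbits of automorphisms}

Throughout, $p$ is a prime, $C_p$ is the cyclic group of order $p$, and $P$ is the map $x\mapsto x^p$. Note that $P$ commutes with
all automorphisms, so it maps orbits onto orbits. The commutator subgroup $[G,G]$ is always the abstract one; no closure is taken.
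We write $m$ for a left Haar measure. Every automorphism multiplies $m$ by a positive constant. We use without further mention van Dantzig's
theorem that the compact open subgroups of a totally disconnected locally compact group form a neighbourhood basis at $e$.

For a pro-$p$ group $U$, let $d(U)$ be the least number of topological generators and let $\Phi(U)$ be the Frattini subgroup, that is, the closure of
$U^p[U,U]$. Then $d(U)$ is finite if and only if $\Phi(U)$ is open, and in this case $U/\Phi(U)\cong C_p^{d(U)}$. We need the following published results.

\begin{enumerate}
\item[(A)] A pro-$p$ group $U$ of exponent $p$ with $d(U)<\infty$ is finite. This is Kostrikin's solution of the restricted Burnside
problem for prime exponent \cite{Ko}.

\item[(B)] If $U$ is a pro-$p$ group and the numbers $d(N)$ are bounded as $N$ ranges over the open normal subgroups of $U$, then
$U$ is a $p$-adic Lie group (\cite{La, LM}; see Proposition 3.9 and Theorem 8.1 of \cite{DDMS}).

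\item[(C)] A $\sigma$-compact locally compact group $G$ has a compact normal subgroup $K$ such that $G/K$ is second countable. This is the
Kakutani--Kodaira theorem (see Theorem 2.B.6 of \cite{CH}).

\item[(D)] A connected homogeneous locally compact group is isomorphic to $\R^n$ for some $n$ (Stroppel \cite{St1}).
\end{enumerate}

We begin by showing that in a pro-$p$ group which is not analytic, the power map shrinks measure by an arbitrarily large factor near the identity.

\begin{lemma}\label{power}
Let $U$ be a pro-$p$ group which is not a $p$-adic Lie group. For every integer $\ell\geq 1$ there is an open subgroup $U_\ell$ of $U$ such that
$$m(P(K))\leq p^{-\ell}\,m(K)$$
for every compact open subset $K$ of $U_\ell$.
\end{lemma}

\begin{proof}
If $d(U)$ is infinite, let $U_\ell=U$. If $d(U)$ is finite, there are only finitely many continuous homomorphisms $U\to\GL_\ell(\F_p)$, and we let
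$U_\ell$ be the intersection of their kernels. In both cases $U_\ell$ is open.

Let $K\subset U_\ell$ be compact and open, and choose an open normal subgroup $V$ of $U$ with $KV=K$. We claim that there are open normal
subgroups $N\subset M\subset V$ of $U$ such that
\begin{equation}\label{section}
M/N\cong C_p^\ell\qquad\mbox{and}\qquad [U_\ell,M]\subset N.
\end{equation}

Suppose first that $d(U)$ is infinite. The group $V/(V\cap\Phi(U))$ is isomorphic to an open subgroup of $U/\Phi(U)$, so it is an infinite
elementary abelian pro-$p$ group. Take $M=V$, and take for $N$ an open subgroup of index $p^\ell$ in $V$ which contains $V\cap\Phi(U)$.
Since $[U,V]\subset V\cap\Phi(U)\subset N$, the subgroup $N$ is normal in $U$ and (\ref{section}) holds.

Suppose next that $d(U)$ is finite. There is an open normal subgroup $M$ of $U$ with $M\subset V$ and $d(M)\geq\ell$. Otherwise every open normal
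subgroup $H$ of $U$ would satisfy
$$d(H)\leq d(H\cap V)+\log_p|U:V|<\ell+\log_p|U:V|,$$
and $U$ would be a $p$-adic Lie group by (B). The pro-$p$ group $U$ acts by conjugation on the finite $\F_p$-vector space $M/\Phi(M)$, so it preserves a complete
flag. Let $N$ be the inverse image in $M$ of an invariant subspace of codimension $\ell$. The action of $U$ on $M/N$ is a continuous homomorphism into
$\GL_\ell(\F_p)$, so $U_\ell$ acts trivially. This proves the claim.

By (\ref{section}), we have $(xy)^p\in x^pN$ for all $x\in U_\ell$ and $y\in M$. Hence
$$m(P(xM))\leq m(N)=p^{-\ell}m(xM)\qquad (x\in U_\ell).$$
As $K$ is a finite disjoint union of such cosets $xM$, the lemma follows.
\end{proof}

Let $G$ be a $p$-adic Lie group with Lie algebra $\g$. We recall some standard facts, for which see Chapters 4, 8 and 9 of \cite{DDMS}. The group $G$ has
arbitrarily small uniform open pro-$p$ subgroups $V$. For such a subgroup, $\log:V\to\g$ is a homeomorphism onto a $\Z_p$-lattice and
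$\log(x^n)=n\log x$ for all $n\in\Z$. If $\g$ is abelian, then $V\cong\Z_p^{\dim\g}$. Each $\alpha\in\Aut(G)$ is analytic, and its differential
$\du\alpha$ is an automorphism of $\g$ with $\log\circ\,\alpha=\du\alpha\circ\log$ near $e$. Applying this identity to $x^{p^j}$ for a large $j$ and
dividing by $p^j$, we see that
\begin{equation}\label{log}
\log\alpha(x)=\du\alpha(\log x)\qquad\mbox{whenever $x\in V$ and $\alpha(x)\in V$.}
\end{equation}

\begin{theorem}\label{padic}
Let $G$ be a second countable locally compact group with a compact open pro-$p$ subgroup $U$. Suppose that for each $x\in U$ there are
$\alpha\in\Aut(G)$ and $k\geq 1$ with $\alpha(x)=x^{p^k}$. Then $G$ is a $p$-adic Lie group and its Lie algebra is nilpotent.
\end{theorem}

\begin{proof}
Let $\Omega$ be the union of the sets $\beta(U)$, $\beta\in\Aut(G)$; it is open in $G$. If $x$, $\alpha$ and $k$ are as in the hypothesis, then
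$$x=\big(\alpha^{-1}(x^{p^{k-1}})\big)^p\qquad\mbox{and}\qquad \alpha^j(x)=x^{p^{kj}}\to e\ \mbox{ as } j\to\infty.$$
Therefore $U\subset P(\Omega)$, and the orbit of each point of $\Omega$ meets every neighbourhood of $e$.

Assume that $U$ is not a $p$-adic Lie group, and let the subgroups $U_\ell$ be given by Lemma \ref{power}. Since an automorphism $\beta$ commutes with
$P$ and multiplies $m$ by a constant, the inequality of that lemma also holds for the compact open subsets of $\beta(U_\ell)$. For a fixed $\ell$, the sets
$\beta(U_\ell)$ cover $\Omega$. Hence any compact open set $K\subset\Omega$ is a finite disjoint union of compact open sets, each contained in some
$\beta(U_\ell)$. It follows that $m(P(K))\leq p^{-\ell}m(K)$. This holds for all $\ell$, so $m(P(K))=0$. By second countability, $\Omega$ is a countable union
of compact open sets. Thus $P(\Omega)$ is a null set, which is impossible because it contains $U$. So $U$, and with it $G$, is a $p$-adic Lie group.

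Let $V\subset U$ be a uniform open subgroup, let $x\in V$ and put $X=\log x$. By the hypothesis and (\ref{log}), $\du\alpha(X)=p^kX$ for some $\alpha$ and
some $k\geq1$. Then $\ad X$ is conjugate to $p^k\,\ad X$. The finite set of its eigenvalues is therefore invariant under multiplication by $p^k$, and so
$\ad X$ is nilpotent. Every element of $\g$ is a scalar multiple of such an $X$. By Engel's theorem, $\g$ is nilpotent.
\end{proof}

\begin{corollary}\label{roots}
Let $G$ be a second countable locally compact group with a compact open pro-$p$ subgroup and with finitely many orbits. If $P:G\to G$ is surjective or
injective, then $G$ is a $p$-adic Lie group with nilpotent Lie algebra.
\end{corollary}

\begin{proof}
If $P$ is surjective, then so is the induced map on the set of orbits. If $P$ is injective, then $x^p=\alpha(y^p)$ implies $x=\alpha(y)$, so the induced map is
injective. In either case it is a permutation of a finite set. Hence, for some $k\geq 1$, every $x$ lies in the same orbit as $x^{p^k}$, and Theorem \ref{padic} applies.
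\end{proof}

We say that $G$ is {\it homogeneous near the identity} if there is a neighbourhood $W$ of $e$ such that $W\setminus\{e\}$ is contained in one orbit. The next
two lemmas are elementary. The second says that an automorphism still has much freedom to move a given point after finitely many of its values
have been prescribed approximately.

\begin{lemma}\label{prop}
Let $G$ be a locally compact group and let $U$ be a nontrivial profinite subgroup such that $U\setminus\{e\}$ is contained in one orbit. Then $U$ is a pro-$p$
group for some $p$. Either $U$ has exponent $p$, or $\overline{\langle x\rangle}\cong\Z_p$ for all $x\in U\setminus\{e\}$.
\end{lemma}

\begin{proof}
A procyclic group is the product of its Sylow subgroups. So $U$ has an element $x$ such that $\overline{\langle x\rangle}$ is isomorphic to $C_p$ or to $\Z_p$,
for some $p$. By the hypothesis, every other non-identity element of $U$ generates a closed subgroup isomorphic to this one. In particular, all the finite
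continuous quotients of $U$ are $p$-groups.
\end{proof}

\begin{lemma}\label{baire}
Let $G$ be a second countable totally disconnected locally compact group. Let $K_1,\ldots,K_r$ be compact open subsets of $G$ and let
$$B=\{\beta\in\Aut(G)\mid \beta(K_i)=K_i\mbox{ for } i=1,\ldots,r\}.$$
If the orbit of $x\in G$ has non-empty interior, then $Bx=\{\beta(x)\mid\beta\in B\}$ is not meagre in $G$.
\end{lemma}

\begin{proof}
Every compact open set is a finite union of members of a fixed countable base, so there are only countably many of them. They are permuted by $\Aut(G)$.
Hence $B$ has countable index, say $\Aut(G)=\bigcup_j\alpha_jB$. The orbit of $x$ is then $\bigcup_j\alpha_j(Bx)$. If $Bx$ were meagre, this orbit would be meagre,
contrary to Baire's theorem.
\end{proof}

Following Burger and Mozes \cite{BM}, the {\it quasi-centre} $\QZ(G)$ is the set of elements of $G$ whose centraliser is open. It is a subgroup invariant under $\Aut(G)$.

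\begin{theorem}\label{local}
Let $G$ be a non-discrete second countable totally disconnected locally compact group which is homogeneous near the identity. Then the following hold\/{\rm :}
\begin{enumerate}
\item For some prime $p$, the group $G$ has an open subgroup isomorphic to $C_p^{\N}$ or to $\Z_p^n$, $n\geq 1$.
\item The quasi-centre $\QZ(G)$ is open and its commutator subgroup is discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a compact open subgroup $U$ such that $U\setminus\{e\}$ lies in one orbit $O$. As $G$ is not discrete, $U$ is infinite and $O$ has non-empty interior. By
Lemma \ref{prop}, $U$ is a pro-$p$ group.

If $\Phi(U)$ is trivial, then $U$ is an infinite second countable elementary abelian pro-$p$ group, so $U\cong C_p^{\N}$ and (1) holds.

Suppose that $\Phi(U)$ contains an element $x\neq e$. Let $B$ be the stabiliser of $U$ in $\Aut(G)$. Then $x\in O$ and $Bx\subset\Phi(U)$. By Lemma \ref{baire}, the closed
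subgroup $\Phi(U)$ is not meagre, so it is open. Thus $d(U)$ is finite. Since $U$ is infinite, (A) shows that it does not have exponent $p$. By Lemma \ref{prop}, $U$ is
torsion-free. Consequently $y$ and $y^p$ both lie in $O$ for every $y\in U\setminus\{e\}$. By Theorem \ref{padic}, $G$ is a $p$-adic Lie group whose Lie algebra
$\g$ is nilpotent; also $\g\neq 0$, as $G$ is not discrete.

Let $V\subset U$ be a uniform open subgroup. The centre of $\g$ is non-zero, so it contains $\log z$ for some $z\in V\setminus\{e\}$. Each $y\in V\setminus\{e\}$ is of the form
$\alpha(z)$ with $\alpha\in\Aut(G)$, and by (\ref{log}) the element $\log y=\du\alpha(\log z)$ is also central. Hence $\g$ is abelian and $V\cong\Z_p^n$, where $n=\dim\g$.
This proves (1).

To prove (2), we may now assume, after making $U$ smaller, that $U$ is abelian. Put $Q=\QZ(G)$. Then $U\subset Q$, so $Q$ is open. It remains to show that
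$[Q,Q]\cap U=\{e\}$. Let
$$z=[a_1,b_1]\cdots[a_r,b_r]\in U,\qquad a_i,b_i\in Q.$$
Choose an open subgroup $W$ of $U$ which centralises all the $a_i$ and $b_i$. Let $B'$ be the group of automorphisms of $G$ which preserve each of the
compact open sets $a_iW$ and $b_iW$. If $\beta\in B'$, then $\beta(a_i)=a_iv_i$ and $\beta(b_i)=b_iw_i$ for some $v_i,w_i\in W$. The elements $v_i$ and $w_i$ commute with
each other and with $a_i$ and $b_i$. Therefore
$$\beta([a_i,b_i])=[a_iv_i,b_iw_i]=[a_i,b_i]$$
for all $i$, and so $B'z=\{z\}$. This set is meagre, because $G$ is not discrete. By Lemma \ref{baire}, $z\notin O$. As $z\in U$, we conclude that $z=e$.
\end{proof}

In view of (C), the following lemma takes care of the groups which are not second countable.

\begin{lemma}\label{normal}
Let $G$ be a $\sigma$-compact totally disconnected homogeneous locally compact group. If $G$ has a nontrivial compact normal subgroup, then $G$ is abelian.
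\end{lemma}

\begin{proof}
By homogeneity, every element of $G$ lies in a compact normal subgroup. Taking products, we see that so does every finite subset. By Lemma \ref{prop} and homogeneity,
there is a prime $p$ such that $\overline{\langle x\rangle}$ is a pro-$p$ group for all $x\in G$.

We first find a compact open normal subgroup. Let $E_1\subset E_2\subset\cdots$ be compact sets whose interiors cover $G$. Every conjugacy class is relatively compact, so the closed sets
$$\{g\in G\mid hgh^{-1}\in E_j\mbox{ for all }h\in G\},\qquad j\geq 1,$$
cover $G$. By Baire's theorem, for some $j$ this set contains a coset $gU$ of a compact open subgroup $U$. Then all the conjugates of $U$ lie in $E_j^{-1}E_j$. Cover this
compact set by finitely many cosets $g_iU$, and choose a compact normal subgroup $K$ containing all the $g_i$. The subgroup $L$ generated by the conjugates of $U$ is open and
normal, and it lies in the compact subgroup $KU$. Hence $L$ is compact.

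We claim that $[G,G]\neq G$. If $L=G$, then $G$ is a nontrivial pro-$p$ group, and it maps onto $C_p$. Otherwise $\Gamma=G/L$ is a nontrivial $p$-group which is the union
of its finite normal subgroups. Such a group has nontrivial centre, since it acts on a nontrivial finite normal subgroup through a finite $p$-group. If $\Gamma$ is abelian,
the claim is clear. If it is not, the same remark applies to $\Gamma/Z(\Gamma)$. So there is a non-central $z\in\Gamma$ whose image in $\Gamma/Z(\Gamma)$ is central, and
$\gamma\mapsto[\gamma,z]$ is a nontrivial homomorphism from $\Gamma$ to $Z(\Gamma)$. This proves the claim.

The proper subgroup $[G,G]$ is invariant under $\Aut(G)$, so it is trivial.
\end{proof}

For a set $J$, let $C_p^{(J)}$ denote the direct sum of copies of $C_p$ indexed by $J$, with the discrete topology. We can now prove the classification.

\begin{theorem}\label{main}
Every non-discrete $\sigma$-compact homogeneous locally compact group is abelian. More precisely, a non-discrete $\sigma$-compact locally compact group is homogeneous
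if and only if it is isomorphic to one of the following\/{\rm :}
\begin{enumerate}
\item $\R^n$, where $n\geq 1$.
\item $\Q_p^n$, where $p$ is a prime and $n\geq 1$.
\item $C_p^I\times C_p^{(J)}$, where $p$ is a prime, $I$ is infinite, and $J$ is empty or countably infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be non-discrete, $\sigma$-compact and homogeneous. Every subgroup invariant under $\Aut(G)$ is either $\{e\}$ or $G$. If $G$ is connected, then (D) applies.
So we may assume that $G$ is totally disconnected.

Suppose that $G$ is second countable. By Theorem \ref{local}, $\QZ(G)$ is open, so it is nontrivial and hence equal to $G$. By the same theorem $[G,G]$ is discrete, so it is
proper and hence trivial. If $G$ is not second countable, then the subgroup $K$ in (C) is nontrivial and Lemma \ref{normal} applies. In both cases $G$ is abelian.

The list can now be read off from \cite{St1}; for completeness we give the short argument, in additive notation. Let $U$ be a compact open subgroup. By Lemma \ref{prop} and
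homogeneity, there are two cases. If $G$ has exponent $p$, then $U\cong C_p^I$ with $I$ infinite. Any complement of $U$ in the $\F_p$-vector space $G$ is discrete and countable,
and a finite complement can be absorbed into $U$. This gives (3). In the other case, every non-zero element topologically generates a copy of $\Z_p$. Then multiplication by $p$ is injective, and it is
surjective by homogeneity. As $G$ is $\sigma$-compact, it is a topological automorphism by the open mapping theorem. Thus $pU$ is open, and the torsion-free abelian pro-$p$ group $U$ is
isomorphic to $\Z_p^n$. Since $p^kx\to 0$ for all $x\in G$, we have $G=\bigcup_k p^{-k}U\cong\Q_p^n$.

Conversely, the groups in (1) and (2) are clearly homogeneous. Let $G$ be as in (3) and let $x,y\in G$ be non-zero. The group of continuous homomorphisms $G\to\F_p$ separates
points, and it is not the union of two proper subgroups. So it has an element $\chi$ with $\chi(x)\neq 0$ and $\chi(y)\neq 0$. The map
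$$v\mapsto v+\frac{\chi(v)}{\chi(x)}\,(y-x)$$
is a continuous homomorphism which sends $x$ to $y$, and its inverse is given by the same formula with $x$ and $y$ interchanged.
\end{proof}

\begin{corollary}\label{fields}
Up to isomorphism, the non-discrete second countable homogeneous locally compact groups are the additive groups $\R^n$, $\Q_p^n$, $\F_p[[t]]$ and $\F_p((t))$. The non-compact ones
are exactly the additive groups of the non-zero finite dimensional vector spaces over non-discrete locally compact fields.
\end{corollary}

\begin{proof}
A group in case (3) of Theorem \ref{main} is second countable if and only if $I$ is countable. It is then isomorphic to $\F_p[[t]]$ if $J$ is empty, and to $\F_p((t))$ otherwise.
The last assertion follows, since the vector groups in question are homogeneous, second countable, non-discrete and non-compact.
\end{proof}

\begin{corollary}\label{2tr}
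Let a topological group $H$ act doubly transitively on a set, and let $N$ be a normal subgroup which acts regularly. If $N$ is non-discrete, $\sigma$-compact and locally
compact in the induced topology, then $N$ is abelian, and it is one of the groups listed in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Fix a point $o$. The bijection $x\mapsto xo$ from $N$ to the set intertwines the conjugation action of the stabiliser of $o$ with its given action. Hence this stabiliser is
transitive on $N\setminus\{e\}$, and $N$ is homogeneous.
\end{proof}

\begin{remark}\label{big}
We do not know whether there is a non-abelian non-discrete homogeneous locally compact group which is not $\sigma$-compact. Theorem \ref{local}\,(2) does fail without a countability
assumption. To see this, let $U=C_p^{\N}$, let $S$ be the discrete group of finitely supported functions $U\to\F_p$, and give $G=S\times S\times U$ the multiplication
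$$(f,g,u)(f',g',u')=\Big(f+f',\ g+g',\ u+u'+\sum_{w\in U}f(w)g'(w)\,w\Big).$$
The group $\Aut(U)$ acts naturally on $G$, and it is transitive on $U\setminus\{0\}$. So $G$ is homogeneous near the identity. But $\QZ(G)=G$ and $[G,G]=U$.
\end{remark}

Recall that a nontrivial topological group is {\it topologically simple} if it has no proper nontrivial closed normal subgroup. In the last proof we use the basic properties of
HNN extensions (see Chapter IV of \cite{LS}): the base group embeds, every element of finite order is conjugate into the base group, and a cyclically reduced word which
involves a stable letter has infinite order.

\begin{theorem}\label{five}
For every prime $p$, there is a non-abelian topologically simple second countable locally compact group which has an open subgroup isomorphic to $C_p^{\N}$ and has exactly five orbits.
\end{theorem}

\begin{proof}
Let $U=C_p^{\N}$ and let $D_0$ be the countable dense subgroup of elements with finite support. Thus $U=D_0V$ for every open subgroup $V$ of $U$. Let $A$ be the group of those
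$\alpha\in\Aut(U)$ with $\alpha(D_0)=D_0$. Then $A$ is transitive on $U\setminus D_0$. Indeed, if $u$ has infinite support, we can partition $\N$ into finite intervals, each of which meets
the support. A suitable invertible block diagonal matrix, with these intervals as blocks, lies in $A$ and sends $u$ to the constant sequence whose value is a fixed generator of $C_p$.

We construct abstract groups $U=G_0\subset G_1\subset\cdots$, together with compatible actions of $A$ on $G_k$ and compatible $A$-equivariant homomorphisms
$\phi:G_k\to U/D_0$ extending the quotient map of $U$, such that
\begin{enumerate}
\item[(i)] the kernel $D_k$ of $\phi$ in $G_k$ is countable;
\item[(ii)] every element of $G_k$ centralises an open subgroup of $U$;
\item[(iii)] every non-identity element of $G_k$ has order $p$ or infinite order.
\end{enumerate}
These conditions hold for $k=0$. Given $G_k$, consider the triples $(a,b,V)$, where $a,b\in D_k$ have the same order and $V$ is an open subgroup of $U$ which centralises $a$ and $b$ and
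contains neither of them. There are countably many such triples. By (iii), $\langle a\rangle\cap V=\langle b\rangle\cap V=\{e\}$. So there is an isomorphism
$\langle a\rangle\times V\to\langle b\rangle\times V$ which sends $a$ to $b$ and is the identity on $V$. Let $G_{k+1}$ be the HNN extension of $G_k$ with one stable letter
$t=t(a,b,V)$ for each triple, and with the relations
$$tat^{-1}=b,\qquad tvt^{-1}=v\quad (v\in V).$$
The action of $A$ extends by $\alpha(t(a,b,V))=t(\alpha(a),\alpha(b),\alpha(V))$. The homomorphism $\phi$ extends by sending every stable letter to the identity.
Condition (ii) holds in $G_{k+1}$ because it holds for the generators, and (iii) holds because elements of finite order are conjugate into $G_k$.

To check (i), let $D'$ be the countable subgroup generated by $D_k$ and the stable letters. Given $d\in D'$ and $u\in U$, we can write $u=u_0v$, where $u_0\in D_0$ and $v\in U$ centralises $d$.
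Then $udu^{-1}=u_0du_0^{-1}\in D'$. So $U$ normalises $D'$, and since $G_k=D_kU$ we have $G_{k+1}=D'U$. Now $\phi(du)=uD_0$ and $D_0\subset D'$, so $D_{k+1}=D'$. This completes the induction.

Let $G=\bigcup_kG_k$ and $D=\bigcup_kD_k$. By (ii), the open subgroups of $U$ form a neighbourhood basis at $e$ for a group topology on $G$. In this topology $G$ is locally compact, and it is
second countable because $G=DU$. The group $A$ acts on $G$ by bicontinuous automorphisms.

We claim that two non-identity elements $g,g'\in G$ are conjugate if they have the same order and $\phi(g)=\phi(g')$. Choose an open subgroup $V$ of $U$ which centralises $g$ and $g'$ and contains
neither. Since $U=D_0V$, there is $v\in V$ with $\phi(v)=\phi(g)$. The elements $a=gv^{-1}$ and $b=g'v^{-1}$ lie in $D\setminus V$ and are centralised by $V$. Also $a^p=g^p$ and $b^p=g'^p$, so $a$ and
$b$ have the same order. Hence $G$ contains a stable letter $t=t(a,b,V)$, and $tgt^{-1}=bv=g'$. This proves the claim.

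As $A$ is transitive on the non-identity elements of $U/D_0$, each of the following five sets lies in a single orbit: $\{e\}$; the elements of order $p$ in $D$; those of infinite order in $D$;
the elements of order $p$ in $G\setminus D$; and those of infinite order in $G\setminus D$.

We next show that every nontrivial normal subgroup $N$ contains $D$. Let $g\in N\setminus\{e\}$, and let $V$ be an open subgroup of $U$ which centralises $g$ and does not contain it. Take
$u\in (D_0\cap V)\setminus\{e\}$. By the claim, $gu$ is conjugate to $g$, so $u\in N$. Thus $N$ contains all the elements of order $p$ in $D$. Now choose $a\in D_0\setminus\{e\}$, an open subgroup
$W$ of $U$ with $a\notin W$ and $\langle a\rangle W\neq U$, and $c\in D_0\setminus\langle a\rangle W$. For $t=t(a,a,W)\in G_1$, the word $d=tct^{-1}c^{-1}$ is cyclically reduced, so it has infinite order.
It lies in $N\cap D$, because $c$ does. By the claim, $D\subset N$.

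Since $D$ is dense, $G$ is topologically simple. It is non-abelian because $d\neq e$. As $G/D$ is abelian, it follows that $D=[G,G]$, so $D$ is invariant under $\Aut(G)$. Hence each of the five sets above
is invariant. They are all non-empty; the last one contains $dv$ for any $v\in U\setminus D_0$ which centralises $d$. So they are exactly the orbits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M. Burger and S. Mozes, Groups acting on trees: from local to global structure, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 92} (2000), 113--150.

\bibitem{CH} Y. Cornulier and P. de la Harpe, {\it Metric Geometry of Locally Compact Groups}, EMS Tracts in Mathematics 25, European Mathematical Society, Z\"urich, 2016.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, {\it Analytic Pro-$p$ Groups}, second edition, Cambridge University Press, Cambridge, 1999.

\bibitem{GW} H. Gl\"ockner and G. A. Willis, Classification of the simple factors appearing in composition series of totally disconnected contraction groups, {\it J. Reine Angew. Math.} {\bf 643} (2010), 141--169.

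\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, {\it J. London Math. Soc.} {\bf 24} (1949), 247--254.

\bibitem{HKLS} E. Hrushovski, P. H. Kropholler, A. Lubotzky and A. Shalev, Powers in finitely generated groups, {\it Trans. Amer. Math. Soc.} {\bf 348} (1996), 291--304.

\bibitem{Ko} A. I. Kostrikin, {\it Around Burnside}, Springer-Verlag, Berlin, 1990.

\bibitem{La} M. Lazard, Groupes analytiques $p$-adiques, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 26} (1965), 389--603.

\bibitem{LM} A. Lubotzky and A. Mann, Powerful $p$-groups. II. $p$-adic analytic groups, {\it J. Algebra} {\bf 105} (1987), 506--515.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\it Combinatorial Group Theory}, Springer-Verlag, Berlin, 1977.

\bibitem{O} D. Osin, Small cancellations over relatively hyperbolic groups and embedding theorems, {\it Ann. of Math.} {\bf 172} (2010), 1--39.

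\bibitem{St1} M. Stroppel, Homogeneous locally compact groups, {\it J. Algebra} {\bf 199} (1998), 528--543.

\bibitem{St2} M. Stroppel, Locally compact groups with many automorphisms, {\it J. Group Theory} {\bf 4} (2001), 427--455.

\bibitem{Wa} J. S. P. Wang, The Mautner phenomenon for $p$-adic Lie groups, {\it Math. Z.} {\bf 185} (1984), 403--412.

\bibitem{We} P. Wesolek, Conjugacy class conditions in locally compact second countable groups, {\it Proc. Amer. Math. Soc.} {\bf 144} (2016), 399--409.

\end{thebibliography}

\end{document}
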